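# Removing Patience Constraints from Ordered Contention Resolution for Stochastic Matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** In stochastic matching, edges are probed one at a time, a successful probe is matched irrevocably, and each vertex has a patience that limits how often it can be probed. The known contention resolution guarantees are weaker with patience than without it. We show that two extra probes per vertex remove the difference, in every graph and every order model: any $c$-balanced ordered contention resolution scheme for matchings becomes a $c$-approximate probing algorithm. No extra probes are needed if the vertices of finite patience form an independent set. For bipartite graphs with patience on one side, this raises the random-order guarantee from $0.426$ to $0.478$. For bipartite graphs with a unit-patience side, we give a random-order algorithm with the optimal guarantee $1-1/\mathsf e-\varepsilon$. Finally, we answer a question of Brubach, Grammel, Ma and Srinivasan in the negative: under negative correlation, the best random-order scheme for a rank-1 matroid has balancedness between $0.591$ and $0.596$, which is below $1-1/\mathsf e$.

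## 1 Introduction

In offline stochastic matching, each edge $e$ of a graph has a weight $w_e$ and is active independently with probability $p_e$. An algorithm may probe an edge whose endpoints are unmatched, and must match it if it is active. The standard approach rounds the linear program of Bansal et al. [4] with an ordered contention resolution scheme (CRS). Three features of the problem matter here.

**Patience constraints.** At most $t_v$ edges may be probed at a vertex $v$. Brubach, Grammel, Ma and Srinivasan [6] obtained a random-order guarantee of $0.432$ without patience, and $0.382$ when every patience is at least $2$. Pollner et al. [17] improved these to $0.45$ and $0.395$, and obtained $0.426$ for bipartite graphs with patience on one side. Without patience, MacRury, Ma and Grammel [14] reached $0.474$, and $0.478$ on bipartite graphs. In [6] and [17], patience is handled inside the analysis of one particular scheme, and at a loss. We ask whether it can be handled once for all schemes.

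**Probing orders.** The edges may arrive in a fixed adversarial order or in a uniformly random order, or the algorithm may choose the order. In the last case, stronger relaxations give better ratios on bipartite graphs [5, 9]. Those algorithms group the probes by vertex, so they do not apply when edges arrive one by one.

**Unit patience and negative correlation.** For bipartite graphs in which one side has patience $1$, the algorithm of [6] attains $1-1/\mathsf e$ by dependent rounding followed by probing in order of weight. Its analysis uses only that the activity indicators $Z_e$ at a vertex satisfy

$$\Pr\Big[\bigcap_{e\in T}\{Z_e=b\}\Big]\le\prod_{e\in T}\Pr[Z_e=b]\qquad\text{for all }T\text{ and }b\in\{0,1\}.\tag{1}$$

That paper asks whether (1) also allows a $(1-1/\mathsf e)$-balanced *random-order* scheme for a rank-1 matroid. It notes that $1/2$ follows from [7].

### 1.1 Summary of Results

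Approximation guarantees are measured against the LP with the original patience values.

**Result 1.** *Every $c$-balanced ordered CRS for matchings yields a $c$-approximate probing algorithm that processes the edges in the same order and probes at most $t_v+2$ edges at each vertex $v$. If no edge has two endpoints of finite patience, it probes at most $t_v$.*

The reduction is efficient and treats the scheme as a black box, so any future improvement without patience carries over. Combining it with published schemes gives the following.

**Corollary 1.** *With two extra probes per vertex and arbitrary patience values, there is a random-order $0.474$-approximation on general graphs.*

**Corollary 2.** *For bipartite graphs with patience on one side, and with no extra probes, there is a random-order $0.478$-approximation. In adversarial order, the guarantee is $(3-\sqrt5)/2$.*

These use the schemes of [14] and of Aminian, Niazadeh and Nuti [3]. The previous random-order guarantee in the setting of Corollary 2 was $0.426$ [17].

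**Corollary 3.** *When the vertices of finite patience form an independent set, the optimal per-edge guarantee in each order model equals the optimal balancedness of a CRS in that model.*

Our second result allows finite patience at both ends of an edge and uses no extra probes.

**Result 2.** *For bipartite graphs with a unit-patience side, there is a polynomial-time random-order algorithm with guarantee $1-1/\mathsf e-\varepsilon$. The constant $1-1/\mathsf e$ is optimal against the LP.*

This improves the random-order guarantee of $1/2$ and matches what [6] obtains by choosing the order. The route to it suggested by their question is closed:

**Result 3.** *Under (1), the optimal balancedness of a random-order CRS for a rank-1 matroid lies in $[0.591,\,0.596]$, even though the scheme knows the joint distribution.*

We do not remove the two extra probes in general graphs, so Corollary 1 is a bicriteria statement. We also do not determine the optimal random-order balancedness for general graphs without patience.

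### 1.2 Description of Techniques

**Simulating independent edges with a token.** A CRS expects each edge $e$ to be active independently with probability $z_e=p_ey_e$, where $y$ is the LP solution. Probing each requested edge independently with probability $y_e$ provides this, but may exceed the patience. We instead correlate the probes at a vertex through a hidden token.

The rule is a form of pivotal sampling [19], in the online setting studied by Naor, Srinivasan and Wajc [16]. We add a Bayesian update of the token after every negative answer. The update makes the answers *exactly* independent, and it can only favor the patience constraint. Dependent rounding has been combined with contention resolution before [1, 4], but with analyses specific to one scheme.

**Sparsifying the LP solution.** A token can manage an edge at only one of its endpoints. A standard extreme-point argument leaves so few fractional edges that each vertex has at most two that it does not manage. These account for the two extra probes.

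**Rounding with a policy as the potential.** For Result 2 we run the rounding of Gandhi et al. [11], in the style of pipage rounding [2]. The potential is the value of a random-order policy. This value need not be convex along a rounding direction. Whenever it is not, we show that the policy can be improved in a way that restores convexity. Epstein and Ma [10] study related LP roundings for a single vertex with a probing budget.

**Mixtures under negative correlation.** Property (1) survives mixing two distributions with the same marginals. A rare element can therefore always meet a competitor, while the other elements look independent. This gives the upper bound in Result 3. See Qiu and Singla [18] for contention resolution under stronger forms of negative dependence.

### 1.3 Roadmap

Section 2 fixes notation. Sections 3, 4 and 5 prove Results 1, 2 and 3.

## 2 Notation and Preliminaries

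Let $G=(V,E)$ have $m$ edges, and let $\delta(v)$ be the set of edges at $v$. Each patience $t_v$ is a positive integer or $\infty$. Write $y(S)=\sum_{e\in S}y_e$. The relaxation is

$$\mathsf{LP}:=\max\Big\{\sum_e w_ez_e\;:\;z(\delta(v))\le1,\;\;y(\delta(v))\le t_v,\;\;z_e=p_ey_e,\;\;0\le y_e\le1\Big\}.\tag{2}$$

**Lemma 1** ([4]). *No probing algorithm that respects the patience values has expected weight above $\mathsf{LP}$.*

An *ordered CRS* receives a vector $z$ with $z(\delta(v))\le1$ for all $v$. Each edge is active independently with probability $z_e$. The scheme sees the edges one at a time and irrevocably selects a matching of active edges. It is *$c$-balanced* if it selects each $e$ with probability at least $cz_e$. An adversarial order is fixed before the execution.

It is convenient to describe a scheme by what it asks for.

**Definition 1.** A *request process* repeatedly requests an edge and receives the answer "yes" or "no". Its choices depend only on its private randomness and the earlier answers. It never requests an edge twice, or an edge that meets one answered "yes". In the *ideal experiment* for $z$, a request for $e$ is answered "yes" with probability $z_e$, independently of the past.

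Every ordered CRS gives a request process. Include the arrival order in the private randomness. When $e$ arrives, determine whether the scheme would select it if it were active. If so, request $e$ and report the answer to the scheme as the state of $e$. If not, draw the state of $e$ privately. In the ideal experiment, the edges answered "yes" are distributed exactly as the output of the scheme.

In the random-order model we give the edges independent uniform arrival times $\tau_e\in[0,1]$. An algorithm can generate these from the order by sorting independent uniform variables.

## 3 Algorithm and Analysis for Result 1

### 3.1 Description of the Algorithm

Fix a feasible solution $y$ of (2). Suppose that each edge has at most one *manager*, which is one of its endpoints. Let $E_u$ be the set of edges managed by $u$.

Each vertex $u$ stores a hidden bit $B_u$, which records whether it holds a token, and a number $\pi_u\in[0,1]$. Both start at $0$. The request process sees only the answers.

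**Algorithm 1 (answering a request for $e$).** The answer is "yes" exactly when $e$ is probed and found active. If $y_e=0$ or $e$ has no manager, probe $e$ with probability $y_e$. Otherwise let $u$ be its manager.

* *Case $y_e\le\pi_u$.* If $B_u=1$, then with probability $y_e/\pi_u$ probe $e$ and set $B_u\leftarrow0$. If the answer is "no", set
$$\pi_u\leftarrow\frac{\pi_u-y_e}{1-z_e}.$$

* *Case $y_e>\pi_u$.* The vertex $u$ *draws a new token*.
  * If $B_u=1$, probe $e$ and keep $B_u=1$.
  * If $B_u=0$, probe $e$ with probability $(y_e-\pi_u)/(1-\pi_u)$. If $e$ is not probed, set $B_u\leftarrow1$.

  If the answer is "no", set
$$\pi_u\leftarrow\frac{1-y_e+\pi_u(1-p_e)}{1-z_e}.$$

The updates are well defined, since the proof below shows that "no" has probability $1-z_e$. After a "yes", both endpoints are matched and receive no more requests.

### 3.2 Analysis of the Token Rule

**Lemma 2.** *For every request process, the requests and answers under Algorithm 1 have the same joint distribution as in the ideal experiment for $z$.*

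*Proof.* Let $\mathcal H$ consist of the private randomness of the process and the answers so far. The numbers $\pi_u$ and the next request are determined by $\mathcal H$. We prove the following invariant by induction:

> Given $\mathcal H$, the bits $B_u$ of the unmatched vertices are independent, and $\Pr[B_u=1\mid\mathcal H]=\pi_u$.

It holds initially. Consider a request for $e$. The true state of $e$ has not been examined, so it is independent of everything so far. If $y_e=0$ or $e$ has no manager, the answer is "yes" with probability $z_e$ and involves no token.

Otherwise let $u$ be the manager, and abbreviate $\pi=\pi_u$, $y=y_e$, $p=p_e$. Given $\mathcal H$, the edge is probed with probability

$$\pi\cdot\frac y\pi=y\quad\text{in the first case},\qquad \pi+(1-\pi)\frac{y-\pi}{1-\pi}=y\quad\text{in the second}.$$

So the answer is "yes" with conditional probability $z_e$.

Now compute the probability that the answer is "no" and the new value of $B_u$ is $1$. In the first case it is $\pi-y$. In the second case it is

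$$\pi(1-p)+(1-\pi)\Big(1-\frac{y-\pi}{1-\pi}\Big)=\pi(1-p)+1-y.$$

Dividing by $1-z_e$ gives exactly the updates in Algorithm 1.

The answer and the new bit depend only on the old $B_u$, fresh coins and the state of $e$. Conditioning on the answer therefore leaves the other bits independent, with unchanged probabilities. This proves the invariant. Hence each answer is "yes" with probability $z_e$ given the past, as in the ideal experiment. ∎

**Lemma 3.** *Algorithm 1 always probes at most $\lceil y(E_u)\rceil$ edges of $E_u$.*

*Proof.* Let $k$ be the number of tokens drawn by $u$, and let $s$ be the sum of $y_e$ over the edges of $E_u$ requested so far. In both cases of the algorithm, the number of probes in $E_u$ plus $B_u$ remains equal to $k$. So it suffices to bound $k$.

We claim that $\pi_u\ge k-s$ as long as $u$ is unmatched. Use the abbreviations of the previous proof. In the first case, the new value of $\pi_u$ is at least $\pi-y$. In the second case it is at least $\pi+1-y$, because

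$$\big(1-y+\pi(1-p)\big)-(\pi+1-y)(1-py)=p\,(y-\pi)(1-y)\ge0.$$

This proves the claim.

A token is drawn only when $y_e>\pi_u\ge k-s$. At that moment $k<s+y_e\le y(E_u)$, so $k+1\le\lceil y(E_u)\rceil$. ∎

### 3.3 Graphs with Patience at Both Endpoints

Call an edge *fractional* if $0<y_e<1$.

**Lemma 4.** *Given a feasible $y$, we can sample in polynomial time a feasible $y'$ with $\mathbb E[y']=y$ and the following property. Each fractional edge of $y'$ can be charged to one of its endpoints so that no vertex is charged more than twice.*

*Proof.* Consider the $2|V|$ linear forms $y(\delta(v))$ and $\sum_{e\in\delta(v)}p_ey_e$. Suppose that their columns on the fractional edges are linearly dependent. Take a nonzero kernel vector $d$ supported on these edges. Let $\alpha,\beta>0$ be maximal such that $y+\alpha d$ and $y-\beta d$ lie in $[0,1]^E$. Move to the first point with probability $\beta/(\alpha+\beta)$, and to the second otherwise.

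This step preserves $y$ in expectation and every form exactly. It also makes another coordinate integral. After at most $m$ steps, the columns of the fractional edges are independent.

Any set $S$ of these columns is supported on $2|V(S)|$ rows, where $V(S)$ is the set of endpoints of $S$. Hence $|S|\le2|V(S)|$. Hall's theorem, applied with two copies of each vertex, gives the charging. ∎

**Theorem 1** (corresponds to Result 1). *Let $\mathcal S$ be a $c$-balanced ordered CRS for the matchings of $G$, and let $y$ be feasible for (2). There is a probing algorithm that processes the edges in the order used by $\mathcal S$ and matches each edge $e$ with probability at least $c\,p_ey_e$. It runs $\mathcal S$ once and otherwise takes polynomial time. Moreover:*

*(a) it probes at most $t_v+2$ edges at every vertex $v$;*

*(b) if no edge has two endpoints of finite patience, it probes at most $t_v$.*

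*Proof.* In case (b), let each edge be managed by its endpoint of finite patience, if it has one. Run the request process of $\mathcal S$ on $z$, and answer with Algorithm 1. By Lemma 2, the matching is distributed as the output of $\mathcal S$. A vertex $v$ of finite patience manages all of $\delta(v)$. By Lemma 3, it is probed at most $\lceil y(\delta(v))\rceil\le t_v$ times.

In general, sample $y'$ by Lemma 4 and put $z'_e=p_ey'_e$. Let each fractional edge be managed by the endpoint to which it is *not* charged. Integral edges have no manager. Run $\mathcal S$ on $z'$, and answer with Algorithm 1 for $y'$. By Lemma 2, edge $e$ is matched with probability at least $c\,\mathbb E[z'_e]=c\,p_ey_e$.

Let $I_v$ be the number of edges at $v$ with $y'_e=1$. By Lemma 3, the number of probes at $v$ is at most

$$I_v+\lceil y'(E_v)\rceil+2.$$

Since $I_v+y'(E_v)\le t_v$ and $I_v$ is an integer, this is at most $t_v+2$. ∎

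Taking $y$ optimal gives Result 1.

The schemes of [14] are random-order and are $0.474$-balanced on general graphs and $0.478$-balanced on bipartite graphs. The scheme of [3] is $(3-\sqrt5)/2$-balanced on bipartite graphs in adversarial order. Corollaries 1 and 2 follow.

For Corollary 3, one direction is Theorem 1(b). For the other, a CRS instance $z$ is the probing instance with $p=z$, $y\equiv1$ and infinite patience.

**Remark 1.** The statement of Theorem 1 needs some extra probes on general graphs. Take a triangle with $t_v=1$, $y_e=1/2$ and $p_e\to0$. On such inputs a CRS is almost $1$-balanced, but only one edge can be probed without exceeding a patience. We do not know whether one extra probe suffices.

**Remark 2.** Suppose that every finite patience is at least $T\ge3$. The vector $(1-2/T)y$ is feasible for the patience values $t_v-2$. So Theorem 1(a) gives a guarantee of $(1-2/T)c$ with no extra probes.

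## 4 Algorithm and Analysis for Result 2

Let $G$ be bipartite with sides $V_1$ and $V_2$, where $t_u=1$ for all $u\in V_1$.

**Rules and their values.** Each edge has an arrival time $\tau_e$ and an independent uniform coin. A *rule* $R$ marks each edge as *eligible* or not. The mark of $e$ depends only on the times and coins of $e$ and of the earlier edges with the same endpoint in $V_2$.

Write $f\prec e$ if $f$ and $e$ are both eligible, share their endpoint in $V_2$, and $\tau_f<\tau_e$. For $y\in[0,1]^E$ and $z_e=p_ey_e$, define

$$F(y,R)=\mathbb E\Big[\sum_{e\text{ eligible}}w_ez_e\prod_{f\prec e}(1-z_f)\Big].$$

For a fixed rule, $F$ is multilinear in $y$.

Suppose that $y$ is integral and $y(\delta(v))\le t_v$ for all $v$. Probe an arriving edge if it is eligible, has $y_e=1$, and its endpoint in $V_2$ is unmatched. Each vertex of $V_1$ has at most one edge with $y_e=1$. So this is a valid random-order algorithm, and its expected weight is $F(y,R)$.

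We start from an optimal solution $y^0$ of (2) and the attenuation rule of Lee and Singla [12].

**Lemma 5.** *Let $R^0$ make $e$ eligible with probability $\exp(-z^0_e\tau_e)$, using only its own coin. Then $F(y^0,R^0)\ge(1-1/\mathsf e)\mathsf{LP}$.*

*Proof.* Given $\tau_e=\tau$, the other edges $f$ at the same vertex of $V_2$ contribute independent factors, with means

$$1-\int_0^\tau z^0_f\exp(-z^0_fs)\,ds=\exp(-z^0_f\tau).$$

The eligibility of $e$ contributes $\exp(-z^0_e\tau)$. The product is at least $\exp(-\tau)$, which integrates to $1-1/\mathsf e$. ∎

**Repairing a rule.** For an eligible edge $f$, let

$$C_f=\sum_{h:\,f\prec h}w_hz_h\prod_{h':\,f\prec h'\prec h}(1-z_{h'})$$

be the value of continuing after $f$. For distinct edges $e,f$ at the same vertex of $V_2$, put

$$g_{ef}=\mathbb E\Big[\mathbf 1\{e\prec f\}\;p_f\,(w_f-C_f)\prod_{h\prec f,\;h\ne e}(1-z_h)\Big].$$

The *repair* of $R$ at $(e,f)$ is the rule that makes $f$ ineligible whenever $e\prec f$ holds under $R$. Every other mark stays as under $R$. The result is again a rule.

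**Lemma 6.** *For distinct edges $e,f$ at the same vertex of $V_2$:*

*(i) $\partial^2F/\partial y_e\partial y_f=-p_eg_{ef}-p_fg_{fe}$.*

*(ii) The repair at $(e,f)$ changes $F$ by $-y_f(1-z_e)g_{ef}$. It sets $g_{ef}$ to zero, and it changes neither $g_{fe}$ nor the quantities at other vertices of $V_2$.*

*Proof.* Fix the times and coins. If $e$ or $f$ is ineligible, the mixed derivative is zero and the repair does nothing.

Suppose that $e\prec f$. The terms of the sum that involve $z_f$ are those for $f$ and for the eligible edges after it at this vertex. They total

$$\big(C_f+z_f(w_f-C_f)\big)\prod_{h\prec f}(1-z_h).$$

Here $C_f$ depends on neither $z_e$ nor $z_f$. Differentiating, and adding the symmetric case $f\prec e$, gives (i).

Making $f$ ineligible subtracts $z_f(w_f-C_f)\prod_{h\prec f}(1-z_h)$, which gives the change in (ii). After the repair, $e\prec f$ never holds. The old and new rules agree when $\tau_f<\tau_e$, and they always agree at other vertices. ∎

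**Description of the algorithm.** Start with $(y,R)=(y^0,R^0)$. Before any edge arrives, repeat the following steps while $y$ has a fractional edge.

1. Take a cycle of fractional edges or, if there is none, a maximal path. Let $d$ alternate between $+1$ and $-1$ along it and be zero elsewhere.
2. For each ordered pair $(e,f)$ of its edges that share a vertex of $V_2$, estimate $g_{ef}$ by the mean $\hat g_{ef}$ of $N$ fresh samples. If $\hat g_{ef}<0$, repair $R$ at $(e,f)$.
3. Move $y$ along $d$ by the mean-zero step in the proof of Lemma 4.

Then run the probing algorithm for the final pair $(y,R)$.

**Theorem 2** (corresponds to Result 2). *With $N=\lceil m^6/\varepsilon^2\rceil$, this is a valid random-order algorithm. It runs in time polynomial in the input size and $1/\varepsilon$, and its expected weight is at least $(1-1/\mathsf e-\varepsilon)\mathsf{LP}$.*

*Proof.* Each iteration makes an edge integral, so there are at most $m$ iterations. Each has at most $m$ ordered pairs. The rule is therefore a sequence of at most $m^2$ repairs, and can be evaluated in polynomial time.

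*Feasibility.* Step 3 preserves $y(\delta(v))$ at every vertex with two moving edges. An endpoint of a maximal path in a forest has exactly one fractional edge. Its other edges sum to an integer smaller than its patience, so its constraint is preserved too. Hence the final $y$ is integral and respects all patience values.

*Effect of a move.* At most two edges move at a vertex of $V_2$, and they move with opposite signs. By multilinearity and Lemma 6(i), $F(y+\theta d,R)$ is quadratic in $\theta$. The coefficient of $\theta^2$ is $\sum p_eg_{ef}$, summed over the ordered pairs of Step 2. The step satisfies $\mathbb E[\theta]=0$ and $|\theta|\le1$, so only this coefficient affects the expected value.

*Loss from one pair.* Let $g_{ef}$ denote the true value at the time it is estimated. By Lemma 6(ii), repairs at the other pairs of this iteration do not change it.

* If we repair, then $\hat g_{ef}<0$. The repair loses at most $\max(g_{ef},0)$, and the pair contributes nothing to the quadratic coefficient.
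* If we do not repair, then $\hat g_{ef}\ge0$. The pair loses at most $\max(-g_{ef},0)$ in expectation in Step 3.

In both cases the loss is at most $|\hat g_{ef}-g_{ef}|$.

Probing any single edge is feasible for (2), so $p_hw_h\le\mathsf{LP}$ for every $h$. The random variable that defines $g_{ef}$ is therefore at most $m\cdot\mathsf{LP}$ in absolute value. It follows that

$$\mathbb E|\hat g_{ef}-g_{ef}|\le\frac{m\cdot\mathsf{LP}}{\sqrt N}.$$

Summing over at most $m^2$ pairs, the total expected loss is at most $\varepsilon\cdot\mathsf{LP}$. Lemma 5 completes the proof. ∎

The constant is optimal against (2). Consider a star with $n$ unit-patience leaves, unit weights, $p_e=1/n$, and patience $n$ at the center. Then $\mathsf{LP}=1$, while no algorithm obtains more than $1-(1-1/n)^n$.

## 5 Analysis for Result 3

Now there is a single ground set, and at most one active element may be selected. The indicators $Z_e$ satisfy (1), and their means $z_e$ sum to at most $1$. The scheme knows their joint distribution. It sees the identity and state of every arriving element.

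### 5.1 The Upper Bound

**Theorem 3.** *There is a distribution satisfying (1) on which no random-order scheme is $0.596$-balanced.*

*Proof.* Take $n$ *ordinary* elements and $k=\lfloor\sqrt n\rfloor$ *special* elements. Every element has mean $z=1/(n+k)$, and the joint distribution is as follows.

* At most one special element is active, each with probability $z$.
* If no special element is active, the ordinary elements are active independently.
* If a special element is active, at most one ordinary element is active, each with probability $z$.

Both the independent distribution and the "at most one" distribution satisfy (1). So the special elements satisfy (1). Conditional on their states, the ordinary elements satisfy (1) with unchanged means. Multiplying these two bounds proves (1) for the whole family.

Fix a $c$-balanced scheme. Consider the experiment in which exactly one element is active, namely a uniformly random ordinary one. Let $\tau$ be its arrival time, let $A$ indicate that the scheme selects it, and put $r=1-\mathbb E[A]$. The $o(1)$ terms below refer to $n\to\infty$ and are uniform over schemes.

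With probability $1/\mathsf e+o(1)$, no element is active. With probability $1/\mathsf e+o(1)$, the only active element is ordinary, and the input is then distributed as in the experiment. The means sum to $1$, so

$$c\le1-\frac{1+r}{\mathsf e}+o(1).\tag{3}$$

Next condition on a special element $j$ being active. With probability $nz=1-o(1)$, a uniformly random ordinary element is also active. If it arrives before $j$, then up to its arrival the scheme sees exactly what it sees in the experiment. If the scheme selects it, $j$ is lost. Hence

$$c\le1-\mathbb E\big[A\,\mathbf 1\{\tau_j>\tau\}\big]+o(1),$$

where the expectation is taken in the experiment.

Average this over $j$. The fraction of special elements that arrive after $\tau$ differs from $1-\tau$ by at most $1/(2\sqrt k)$ in expectation. Since $\tau$ is uniform and $0\le A\le1$,

$$\mathbb E[A(1-\tau)]\ge\int_r^1(1-s)\,ds=\frac{(1-r)^2}{2}.$$

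Therefore

$$c\le1-\frac{(1-r)^2}{2}+o(1).\tag{4}$$

If $r\ge0.1$, then (3) gives $c\le0.5954+o(1)$. If $r\le0.1$, then (4) gives $c\le0.595+o(1)$. ∎

This does not contradict Theorem 2. That algorithm knows the outcome of the rounding before the edges arrive, and adapts its rule to it.

### 5.2 The Lower Bound

**Theorem 4.** *Every distribution satisfying (1) admits a $0.591$-balanced random-order scheme.*

*Proof.* We use the usual duality between balancedness and weighted guarantees [8, 12]. The nonnegative vectors dominated by the selection probabilities of some scheme form a compact, convex, down-closed set. By the separating hyperplane theorem, it suffices to find, for each $w\ge0$, a scheme with expected weight at least $0.591\sum_ew_ez_e$.

Discard the elements with $z_e=0$ and sort the rest by decreasing weight. Assign them consecutive intervals of lengths $z_e$ in $[0,1]$, starting at $0$. Each element independently draws a uniform point $x_e$ from its interval. Put

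$$s(x)=1-0.3x^2,$$

and call $e$ eligible if $\tau_e\ge1-s(x_e)$. The scheme selects the first eligible active element.

By summation by parts, it suffices to show the following. If $P$ is a prefix of the sorted list with total mean $\mu$, then an element of $P$ is selected with probability at least $0.591\mu$.

Eligibility is independent across elements and independent of $Z$. Apply (1) with $b=0$ to the eligible elements of $P$, and average. The probability that $P$ contains no eligible active element is at most $\exp(-a)$, where

$$a=\int_0^\mu s(x)\,dx=\mu-0.1\mu^3.$$

Suppose that $P$ contains an eligible active element but the selected element lies outside $P$. Then there are active elements $e\in P$ and $f\notin P$ such that $f$ is eligible and $\tau_f<\tau_e$. By (1) with $b=1$, this has probability at most $z_ez_f\,\mathbb E[s(x_f)^2]/2$ for a given pair. The sum over all pairs is at most

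$$\mu\int_\mu^1\frac{s(x)^2}{2}\,dx=\mu\Big(0.409-\frac\mu2+0.1\mu^3-0.009\mu^5\Big).$$

So an element of $P$ is selected with probability at least $\mu\,h(\mu)$, where

$$h(\mu)=\frac{1-\exp(-\mu+0.1\mu^3)}{\mu}-0.409+\frac\mu2-0.1\mu^3+0.009\mu^5.$$

On $(0,1]$, convexity gives

$$\exp(0.1\mu^3)\le1+0.1052\mu^3,\qquad\exp(-\mu)\le1-0.632\mu,$$

and the alternating series gives

$$\frac{1-\exp(-\mu)}{\mu}\ge1-\frac\mu2+\frac{\mu^2}6-\frac{\mu^3}{24}+\frac{\mu^4}{120}-\frac{\mu^5}{720}.$$

Substituting these bounds,

$$h(\mu)-0.591\ge\mu^2\big(0.0614-0.0752\mu+0.0083\mu^2+0.0076\mu^3\big).$$

The cubic in parentheses is decreasing on $[0,1]$ and equals $0.0021$ at $\mu=1$. Hence $h(\mu)\ge0.591$. ∎

Theorems 3 and 4 together give Result 3.

## References

[1] M. Adamczyk. Non-negative submodular stochastic probing via stochastic contention resolution schemes. arXiv:1508.07771.

[2] A. Ageev and M. Sviridenko. Pipage rounding: a new method of constructing algorithms with proven performance guarantee. *J. Combinatorial Optimization*, 2004.

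[3] M. R. Aminian, R. Niazadeh and P. Nuti. Stationary online contention resolution schemes. arXiv:2603.21532.

[4] N. Bansal, A. Gupta, J. Li, J. Mestre, V. Nagarajan and A. Rudra. When LP is the cure for your matching woes. *Algorithmica*, 2012.

[5] A. Borodin and C. MacRury. Online bipartite matching in the probe-commit model. *Mathematical Programming*, 2025.

[6] B. Brubach, N. Grammel, W. Ma and A. Srinivasan. Improved guarantees for offline stochastic matching via new ordered contention resolution schemes. NeurIPS 2021. Revised version with C. MacRury, arXiv:2106.06892.

[7] B. Brubach, K. A. Sankararaman, A. Srinivasan and P. Xu. Attenuate locally, win globally. *Algorithmica*, 2020.

[8] C. Chekuri, J. Vondrák and R. Zenklusen. Submodular function maximization via the multilinear relaxation and contention resolution schemes. *SIAM J. Computing*, 2014.

[9] M. Derakhshan, A. Ghasemi and C. MacRury. Approximation algorithms for action-reward query-commit matching. arXiv:2603.13487.

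[10] B. Epstein and W. Ma. Selection and ordering policies for hiring pipelines via linear programming. arXiv:2210.04059.

[11] R. Gandhi, S. Khuller, S. Parthasarathy and A. Srinivasan. Dependent rounding and its applications to approximation algorithms. *J. ACM*, 2006.

[12] E. Lee and S. Singla. Optimal online contention resolution schemes via ex-ante prophet inequalities. ESA 2018.

[13] W. Ma, C. MacRury and P. Nuti. Online matching and contention resolution for edge arrivals with vanishing probabilities. arXiv:2406.14506.

[14] C. MacRury, W. Ma and N. Grammel. On (random-order) online contention resolution schemes for the matching polytope of (bipartite) graphs. *Operations Research*, 2025.

[15] C. MacRury and W. Ma. Random-order contention resolution via continuous induction. STOC 2024.

[16] J. Naor, A. Srinivasan and D. Wajc. Online dependent rounding schemes for bipartite matchings, with applications. arXiv:2301.08680.

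[17] T. Pollner, M. Roghani, A. Saberi and D. Wajc. Improved online contention resolution for matchings and applications to the gig economy. *Mathematics of Operations Research*, 2024.

[18] F. Qiu and S. Singla. Submodular dominance and applications. APPROX/RANDOM 2022.

[19] A. Srinivasan. Distributions on level-sets with applications to approximation algorithms. FOCS 2001.
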